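\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\Psi}}
\newcommand{\tk}{\widetilde{\kappa}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\begin{center}
\vskip 2.5cm
{\Large\bf Quantum closed string field theory}\\
\vskip 0.3cm
{\Large\bf without level matching and without spurious fields}
\vskip 2.5cm
{\bf Abstract}
\end{center}

\noindent
Covariant closed string field theory is normally written for a string field that obeys the level-matching condition. Okawa and Sakaguchi proposed a classical action for an unconstrained field, at the price of extra free strings and with level-matching projectors left inside the vertices. We first show that their kinetic terms cannot be completed in a gauge-invariant way by self-interactions of that field which extend the usual vertices, because the ghost dilaton would be pure gauge. We then construct an action for a tower of unconstrained string fields, finitely many of which contribute at each level. It solves the quantum Batalin-Vilkovisky master equation to all genera with a nondegenerate antibracket. It has no spurious degrees of freedom: a canonical transformation turns it into Zwiebach's action plus free terms with trivial cohomology. The interactions can be written explicitly in terms of the usual ones or, using Costello's equivariant string vertices, without any projector. We also remove level matching from Sen's heterotic and type~II actions, and we illustrate the bosonic theory in components up to the massless level.
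\end{titlepage}

\tableofcontents

\section{Introduction}

A closed string has no preferred point, and in general the phases of the local coordinates on punctured Riemann surfaces cannot be chosen consistently over the moduli space. Covariant closed string field theory~\cite{Z} avoids this choice by imposing the level-matching condition
\begin{equation}
L_0^-\phi=0\,,\qquad b_0^-\phi=0
\label{LM}
\end{equation}
on the string field $\phi$. Here $L_0^\pm=L_0\pm\widetilde L_0$ and $b_0^\pm=b_0\pm\widetilde b_0$, and we also use $c_0^\pm=\frac12(c_0\pm\widetilde c_0)$. The undetermined angle enters the propagator through
\begin{equation}
B=b_0^-\,\Pi\,,\qquad \Pi=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta L_0^-}\,,
\end{equation}
and \eqref{LM} says that $\phi$ is fixed by the projector $P=Bc_0^-$.

One would like \eqref{LM} to follow from the dynamics. The condition can be hidden by substituting $\phi=P\Psi$ or $\phi=B\tP$ (see~\cite{Hohm} for an analogue in Kodaira-Spencer theory), but the unwanted components then simply drop out of the action. The problem of interest is to find an interacting theory in which the BRST operator $Q_B$ generates gauge transformations on the whole state space, and in which Siegel gauge suffices to define a propagator.

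Okawa and Sakaguchi~\cite{OS} approached this problem by adapting Sen's treatment of the Ramond sector~\cite{Sen}. They introduced unconstrained fields $\Psi$ and $\tP$ of ghost numbers $2$ and $3$ with the kinetic terms
\begin{equation}
\frac12\langle\tP,Q_BB\tP\rangle+\langle\tP,Q_B\Psi\rangle\,,
\label{OSkin}
\end{equation}
where $\langle\ ,\ \rangle$ is the BPZ inner product, and they added interactions for $\Psi$. Their theory is classical, it contains additional free strings, and every input of its string products carries the projector $P$. The free theory was studied further by Erbin and M\'edevielle~\cite{EM}. The algebraic structure of actions of this type was described in~\cite{EOT,Firat}, given products that obey the necessary relations.

In this paper we remove these three limitations. This requires a correction to~\cite{OS}. The projector $P$ does not commute with $Q_B$, and we show that the interacting action proposed there is not gauge invariant. We also show that no other extension of the usual vertices to an unconstrained $\Psi$ repairs it. We therefore use towers of unconstrained fields $\Psi_j$ and $\tP_j$, with $j\ge0$ and ghost numbers $2-2j$ and $3+2j$. Our action is
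\begin{equation}
\begin{split}
S={}&\frac12\langle\tP_0,Q_BB\tP_0\rangle
+\sum_{j\ge0}\langle\tP_j,Q_B\Psi_j+B\Psi_{j-1}\rangle\\
&+\frac12\langle\sigma,c_0^-(Q_B-c_0^+)\sigma\rangle+W(\Psi)\,,
\end{split}
\label{action}
\end{equation}
where $\Psi_{-1}=0$ and
\begin{equation}
\sigma=B\tP_0+\pi\Psi\,,\qquad
\pi\Psi=P\sum_{j\ge0}(-F)^j\Psi_j\,,\qquad F=\{Q_B,c_0^-\}\,.
\label{sigma}
\end{equation}
We establish the following properties.
\begin{enumerate}
\item[(i)] If $W_Z$ denotes the interactions of Zwiebach's quantum action, then \eqref{action} with $W(\Psi)=W_Z(\pi\Psi)$ solves the quantum Batalin-Vilkovisky (BV) master equation for a nondegenerate antibracket.
\item[(ii)] There is a second solution $W$ which is a sum of integrated world-sheet correlators of the $\Psi_j$, with no $c_0^-$ and no projector on any leg. States that violate \eqref{LM} interact in it.
\item[(iii)] In both cases the theory is equivalent to Zwiebach's theory to all orders in the coupling constant and in $\hbar$, including zero momentum. No free fields are left over.
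\end{enumerate}

Several ingredients are known. The relation between \eqref{LM} and equivariant cohomology goes back to~\cite{Getzler,BCI}, and $\pi$ is an instance of the Cartan map~\cite{GS}. The tower $\Psi_j$ and the chains used in (ii) are due to Costello~\cite{Costello}; see also~\cite{CCT}, and~\cite{CL} for Kodaira-Spencer theory. In those works the antibracket is degenerate and there is no kinetic term. The use of a pure ghost operator such as $c_0^+$ to obtain a trivial spectrum comes from vacuum string field theory~\cite{RSZ}. The new results are the obstruction, the action \eqref{action}, and its equivalence to the level-matched theory.

Section~\ref{s2} contains these results. After fixing conventions in subsection~\ref{s21}, we derive the obstruction in subsection~\ref{s22}. We prove (i) in subsection~\ref{s23}, (iii) in subsection~\ref{s24}, and (ii) in subsection~\ref{s25}. Subsection~\ref{s26} treats the superstring. In section~\ref{s3} we look at the lowest levels in components, and in section~\ref{s4} we summarize and state what remains open.

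\section{Action}\label{s2}

\subsection{Closed string field theory with level matching}\label{s21}

Let $\cH$ be the state space of the matter and ghost conformal field theory, and let $\cH_0=P\cH=B\cH$ be the subspace defined by \eqref{LM}. We have
\begin{equation}
B^2=\{Q_B,B\}=0\,,\qquad \{B,c_0^-\}=\Pi\,,\qquad PB=B\,,\qquad Pc_0^-=0\,.
\end{equation}
Our sign conventions are those of~\cite{OS}:
\begin{equation}
\begin{gathered}
\langle A_1,A_2\rangle=(-1)^{A_1A_2}\langle A_2,A_1\rangle\,,\qquad
\langle BA_1,A_2\rangle=(-1)^{A_1}\langle A_1,BA_2\rangle\,,\\
\langle OA_1,A_2\rangle=-(-1)^{A_1}\langle A_1,OA_2\rangle\quad\text{for}\quad O=Q_B,\ c_0^\pm\,.
\end{gathered}
\end{equation}
We write $\dl A_1,A_2\dr=\langle A_1,c_0^-A_2\rangle$. The operator
\begin{equation}
F=\{Q_B,c_0^-\}=-\sum_{n>0}n\,(c_{-n}c_n-\widetilde c_{-n}\widetilde c_n)
\end{equation}
is BPZ odd and commutes with $Q_B$, $b_0^\pm$, $c_0^\pm$ and $L_0^\pm$. It measures the failure of $P$ to commute with the BRST operator:
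\begin{equation}
PQ_B=Q_BP+BF\,.
\label{PQ}
\end{equation}

Let $\cP_{p,n}$ be the space of surfaces of genus $p$ with $n$ punctures and disjoint coordinate disks around them. Let $\widehat\cP_{p,n}$ be its quotient by the rotations of the local coordinates. Correlators with $b$-ghost insertions define differential forms $\Omega(A_1,\dots,A_n)$ on $\cP_{p,n}$ for arbitrary $A_i\in\cH$, and these descend to $\widehat\cP_{p,n}$ when all the $A_i$ lie in $\cH_0$. Zwiebach's master action for a Grassmann-even field $\phi\in\cH_0$ is
\begin{equation}
S_Z=\frac12\dl\phi,Q_B\phi\dr+W_Z(\phi)\,,\qquad
W_Z=\sum_{p,n}\frac{\hbar^p g^{2p-2+n}}{n!}\,V_{p,n}(\phi,\dots,\phi)\,,
\label{SZ}
\end{equation}
where $V_{p,n}$ is the integral of $\Omega$ over the string vertex $\widehat\cV_{p,n}$ in $\widehat\cP_{p,n}$, multiplied by $(-2\pi i)^{-(3p-3+n)}$. We drop field-independent terms throughout.

For an even function $G$ we write $\delta G=\langle\delta\phi,G_\phi\rangle$. The antibracket is then determined by
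\begin{equation}
\{G,G\}=\langle G_\phi,BG_\phi\rangle\,.
\end{equation}
For any antibracket with constant coefficients, $\Delta$ denotes the corresponding second-order operator, normalized by $\Delta e^G=(\Delta G+\frac12\{G,G\})e^G$. The gradient of the kinetic term is $c_0^-Q_B\phi$, so the master equation $\frac12\{S_Z,S_Z\}+\hbar\Delta S_Z=0$ reads
\begin{equation}
\langle Q_B\phi,(W_Z)_\phi\rangle+\frac12\{W_Z,W_Z\}+\hbar\Delta W_Z=0\,.
\label{QMEZ}
\end{equation}
It holds because the boundary of each string vertex consists of the surfaces obtained from lower vertices by sewing with a twist~\cite{Z,SZ}.

\subsection{An obstruction for a single interacting string field}\label{s22}

Let us first ask whether \eqref{OSkin} can be completed by interactions. We work classically in flat spacetime and write $V_n=V_{0,n}$. Consider
\begin{equation}
\frac12\langle\tP,Q_BB\tP\rangle+\langle\tP,Q_B\Psi\rangle
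+\frac{g}{3!}C_3(\Psi,\Psi,\Psi)+\frac{g^2}{4!}C_4(\Psi,\Psi,\Psi,\Psi)+O(g^3)\,,
\label{ansatz}
\end{equation}
where $C_3$ and $C_4$ are any symmetric multilinear functions that reduce to $V_3$ and $V_4$ on $\cH_0$. We claim that \emph{no transformation of the form}
\begin{equation}
\delta\Psi=Q_B\Lambda+g\,r_1+g^2r_2\,,\qquad \delta\tP=g\,\widetilde r_1+g^2\,\widetilde r_2
\end{equation}
\emph{leaves \eqref{ansatz} invariant through order $g^2$ for all $\Lambda\in\cH$ of ghost number $1$.}

Here $r_n$ and $\widetilde r_n$ are linear in $\Lambda$ and of degree $n$ in $(\Psi,\tP)$. We assume only that they and the vertices conserve momentum and have coefficient functions continuous in the momenta. Invariance is then a set of identities among the coefficient functions, valid also when some momenta vanish. We suppress the delta functions of momentum conservation.

Suppose that such a transformation exists. At orders $g$ and $g^2$ we have
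\begin{align}
&\langle\widetilde r_1,Q_B(B\tP+\Psi)\rangle+\langle r_1,Q_B\tP\rangle+\tfrac12C_3(Q_B\Lambda,\Psi,\Psi)=0\,,
\label{I1}\\
&\langle\widetilde r_2,Q_B(B\tP+\Psi)\rangle+\langle r_2,Q_B\tP\rangle+\tfrac12C_3(r_1,\Psi,\Psi)
+\tfrac16C_4(Q_B\Lambda,\Psi,\Psi,\Psi)=0\,.
\label{I2}
\end{align}
Let $\phi$ be a superposition of the tachyon states $t_k=c_1\widetilde c_1|0;k\rangle$, and put $\Psi=\phi$ and $\tP=-c_0^-\phi$. Then $B\tP+\Psi=0$, and $Q_B\tP=c_0^-Q_B\phi$ because $Ft_k=0$. When $\phi$ is on shell, meaning $Q_B\phi=0$, equation \eqref{I1} gives
\begin{equation}
C_3(Q_B\Lambda,\phi,\phi)=0\quad\text{for every }\Lambda\,.
\label{decouple}
\end{equation}

Now take $\Lambda=\chi$, where
\begin{equation}
\chi=c_0^-|0\rangle\,,\qquad B\chi=|0\rangle\,,\qquad Q_B\chi=F|0\rangle\equiv D\in\cH_0\,.
\end{equation}
The state $D$ is the ghost dilaton. Denote the value of $r_1$ on the above configuration by $r\phi$. We obtain three conditions:
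\begin{align}
\langle r\phi,c_0^-Q_B\phi\rangle&=-\tfrac12V_3(D,\phi,\phi)&&\text{for all }\phi\,,\label{ca}\\
\langle r\phi,Q_BY\rangle&=V_3(D,\phi,BY)&&\text{for on-shell }\phi\text{ and all }Y\,,\label{cb}\\
\tfrac12C_3(r\phi,\phi,\phi)&=-\tfrac16V_4(D,\phi,\phi,\phi)&&\text{for on-shell }\phi\,.\label{cc}
\end{align}
The first is \eqref{I1} and the third is \eqref{I2}. The second is the term linear in $Y$ when we put $\tP=-c_0^-\phi+Y$ and $\Psi=\phi-BY$ in \eqref{I1}.

The first two conditions almost determine $r$. Choose phases for the local coordinates of the cubic vertex and average over permutations. This gives a graded-symmetric function $\langle A_1,m(A_2,A_3)\rangle$ on all of $\cH$ which extends $V_3$, and $Q_B$ is a derivation of the product $m$. Define $\widehat r\phi=B\,m(\chi,\phi)$. The derivation property and graded symmetry give
\begin{equation}
\langle\widehat r\phi,c_0^-Q_B\phi\rangle=-\langle m(\chi,\phi),Q_B\phi\rangle=-\tfrac12V_3(D,\phi,\phi)\,,
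\end{equation}
and $Q_B\widehat r\phi=-B\,m(D,\phi)$ for on-shell $\phi$. Thus $\widehat r$ also solves \eqref{ca} and \eqref{cb}. Write
\begin{equation}
(r-\widehat r\,)\,t_k=f(k)\,t_k+(\text{states of higher level})\,.
\end{equation}
By \eqref{ca}, the product $(f(k)+f(-k))(\alpha'k^2/4-1)$ vanishes. Since $f$ is continuous,
\begin{equation}
f(k)+f(-k)=0
\label{odd}
\end{equation}
also on shell. By \eqref{cb}, the state $(r-\widehat r\,)t_k$ is BRST closed when $k$ is on shell. Its components of higher level have $L_0^+>0$, so each of them is exact and drops out of \eqref{cc} by \eqref{decouple}. For three on-shell tachyons $t_i=t_{k_i}$ with $k_1+k_2+k_3=0$, condition \eqref{cc} therefore becomes
\begin{equation}
\mathcal O(\chi)+\bigl(f(k_1)+f(k_2)+f(k_3)\bigr)\,\mathcal A=0\,.
\label{contr}
\end{equation}
Here $\mathcal A=V_3(t_1,t_2,t_3)$ is a nonzero constant, and
\begin{equation}
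\mathcal O(\Lambda)=V_4(Q_B\Lambda,t_1,t_2,t_3)+\sum_{\rm cyclic}V_3\bigl(B\,m(\Lambda,t_1),t_2,t_3\bigr)\,.
\end{equation}

It remains to compute $\mathcal O(\chi)$. This is a special case of the ghost-dilaton theorem~\cite{DN,BZ}, for which a topological proof was recently given in~\cite{Firat2}. We derive the case that we need. Let $\omega$ be the one-form component of $\Omega(\Lambda,t_1,t_2,t_3)$ on $\cP_{0,4}$. The BRST Ward identity and the sewing relation, which hold for any $\Lambda$, give
\begin{equation}
\mathcal O(\Lambda)=\pm\frac{1}{2\pi i}\Bigl(\int_{\widehat\cV_{0,4}}d\omega-\int_\gamma\omega\Bigr)\,.
\end{equation}
The cycle $\gamma$ in $\cP_{0,4}$ is obtained by sewing two copies of $m$ with a twist in each of the three channels, and it projects to $\partial\widehat\cV_{0,4}$. If $\Lambda\in\cH_0$, then $\omega$ descends to $\widehat\cP_{0,4}$ and Stokes' theorem gives $\mathcal O(\Lambda)=0$. This is the usual proof of gauge invariance.

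For $\Lambda=\chi$ the form $\omega$ is still invariant under all four rotations, and its contraction with the rotation at any tachyon puncture vanishes. Its contraction with the rotation at the puncture of $\chi$ replaces $\chi$ by $\pm i\,b_0^-\chi=\pm i|0\rangle$, and so equals $\pm i\mathcal A$. Let $z=f_0(w)$ be the local coordinate at that puncture, let $z_0=f_0(0)$, and let $z_i$ be the position of $t_i$. The M\"obius-invariant function
\begin{equation}
\xi=f_0'(0)\,\frac{z_1-z_2}{(z_0-z_1)(z_0-z_2)}
\label{xi}
\end{equation}
vanishes nowhere on $\cP_{0,4}$. It has unit charge under the rotation at $z_0$ and is neutral under the others. For a suitable sign, $\omega\mp\mathcal A\,d\log\xi$ therefore descends to $\widehat\cP_{0,4}$. Applying Stokes' theorem to this form, we find that $\mathcal O(\chi)$ is $\pm\mathcal A$ times the winding number of $\xi$ along $\gamma$.

In each channel we can shrink the sewing parameter $q$ from $|q|=1$ towards $0$ without changing the winding number. In the channel where $z_1$ and $z_2$ collide, $\xi$ has a simple zero at $q=0$. In the other two channels it has a finite nonzero limit. Hence
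\begin{equation}
\mathcal O(\chi)=\epsilon\,\mathcal A\,,
\label{anomaly}
\end{equation}
where $\epsilon=\pm1$ does not depend on the momenta. Equation \eqref{contr} now reads $\epsilon+\sum_if(k_i)=0$. Adding the same equation for the momenta $-k_i$ and using \eqref{odd}, we obtain $2\epsilon=0$. This contradiction proves the claim.

The action and the gauge transformations of~\cite{OS} satisfy our assumptions. The step that fails there is the assertion that products with $P$ on every input obey the required algebraic relations on all of $\cH$. Because of \eqref{PQ}, these relations are not inherited from $\cH_0$. For example, $P\chi=0$ but $PQ_B\chi=D$. Physically, \eqref{OSkin} makes a constant ghost dilaton pure gauge, although it changes the string coupling.

\subsection{Closed string field theory without level matching}\label{s23}

The obstruction is caused by $B\Lambda\neq0$. This suggests adding a field $\Psi_1$ which shifts by $B\Lambda$, and then repeating the step. We collect the fields into a tower $\Psi=\sum_{j\ge0}u^j\Psi_j$ with a formal even variable $u$, and we define
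\begin{equation}
\cQ=Q_B+uB\,,\qquad \cQ^2=0\,,\qquad (X,Y)=\sum_{j\ge0}\langle X_j,Y_j\rangle\,.
\end{equation}
A single state is regarded as a tower with only a zeroth entry.

The fields $\Psi_j$ are Grassmann even and the fields $\tP_j$ are Grassmann odd. In the master action they range over all of $\cH$. The coefficient of a state of ghost number $N$ has spacetime ghost number $2-2j-N$ in $\Psi_j$ and $3+2j-N$ in $\tP_j$. The classical action keeps the coefficients of spacetime ghost number zero. Since $N$ is bounded at each level, all sums over $j$ are finite at a given level and spacetime ghost number. Nothing in this and the next two subsections requires flat spacetime.

We first need a replacement for $P$ that commutes with the differential. Define
\begin{equation}
\rho\Psi=\sum_{j\ge0}(-F)^j\Psi_j\,,\qquad(\tau\Psi)_i=\sum_{j>i}(-F)^{j-i-1}\Psi_j\,.
\end{equation}
These are the remainder and the quotient in the division of $\Psi$ by $u+F$. They commute with $Q_B$, $B$ and $c_0^-$, and they obey
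\begin{equation}
(u+F)\tau=1-\rho\,,\qquad\rho u=-F\rho\,,\qquad\tau u=u\tau+\rho\,.
\end{equation}
We claim that the operators
\begin{equation}
\pi=P\rho\,,\qquad h=c_0^-\Pi\,\tau+\frac{b_0^-}{L_0^-}(1-\Pi)
\end{equation}
satisfy
\begin{equation}
\pi^2=\pi\,,\qquad\pi\cQ=\cQ\pi=Q_B\pi\,,\qquad\{\cQ,h\}=1-\pi\,,\qquad h^2=\pi h=h\pi=0\,.
\label{retract}
\end{equation}
The operator $\pi$ takes values in $\cH_0$, where it is the identity and where $\cQ=Q_B$. From \eqref{PQ} we find $\pi\cQ=(PQ_B-FB)\rho=Q_B\pi$. On states with $L_0^-\ne0$ we have $B=\pi=0$, and the third relation is $\{Q_B,b_0^-\}=L_0^-$. On states with $L_0^-=0$ we compute
\begin{equation}
\{\cQ,c_0^-\tau\}=(F+u)\tau-c_0^-B\,(u\tau-\tau u)=1-\rho+c_0^-B\rho=1-\pi\,.
\end{equation}
The last relations follow from $(c_0^-)^2=(b_0^-)^2=Pc_0^-=0$ and $\tau\pi=(1-\Pi)\pi=0$.

We can now state the main result. For an even function $G$, write $\delta G=(\delta\Psi,G_\Psi)+(\delta\tP,G_{\tP})$ and define the antibracket by
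\begin{equation}
\{G,G\}=\langle G_{\Psi_0},BG_{\Psi_0}\rangle+2\,(G_{\tP},G_\Psi)\,.
\label{bracket}
\end{equation}
The second term makes it nondegenerate. \emph{The action \eqref{action} satisfies $\frac12\{S,S\}+\hbar\Delta S=0$ if and only if}
\begin{equation}
(\cQ\Psi,W_\Psi)+\frac12\langle W_{\Psi_0},BW_{\Psi_0}\rangle+\hbar\Delta W=0\,,
\label{QMEW}
\end{equation}
\emph{and $W(\Psi)=W_Z(\pi\Psi)$ is a solution.}

To prove this we change variables. Let $(\pi^\dagger A)_j=F^jc_0^-BA$, so that $(\pi^\dagger A,Y)=\langle A,\pi Y\rangle$, and set
\begin{equation}
\phi=\pi\Psi\,,\qquad\kappa=\Psi-\phi\,,\qquad\sigma=B\tP_0+\phi\,,\qquad\tk=\tP-\pi^\dagger\tP_0\,.
\label{variables}
\end{equation}
The fields $\phi$ and $\sigma$ range over $\cH_0$, and $\kappa$ ranges over $\mathcal K=\ker\pi$. The tower $\tk$ ranges over the solutions of $B\tk_0=0$. These are the towers orthogonal to $\cH_0$, and they form the dual of $\mathcal K$. The change of variables is invertible:
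\begin{equation}
\Psi=\phi+\kappa\,,\qquad\tP_j=\tk_j+F^jc_0^-(\sigma-\phi)\,.
\end{equation}

By \eqref{retract}, $(\tP,\cQ\Psi)=(\tk,\cQ\kappa)+\langle\tP_0,Q_B\phi\rangle$. For $A\in\cH_0$ we also have $\langle\tP_0,A\rangle=-\dl B\tP_0,A\dr$. The first line of \eqref{action} is therefore
\begin{equation}
(\tk,\cQ\kappa)+\frac12\dl\phi,Q_B\phi\dr-\frac12\dl\sigma,Q_B\sigma\dr\,.
\end{equation}
This isolates, off shell, the free string $\sigma$ which is characteristic of Sen's method. The second line of \eqref{action} replaces its kinetic operator by $c_0^+$, and the full action is
\begin{equation}
S=\frac12\dl\phi,Q_B\phi\dr+(\tk,\cQ\kappa)-\frac12\dl\sigma,c_0^+\sigma\dr+W(\phi+\kappa)\,.
\label{split}
\end{equation}

Next consider the antibracket. Define gradients with respect to the new variables as before, choosing $G_{\tk}$ in $\mathcal K$ and $G_\kappa$ orthogonal to $\cH_0$. The chain rule gives
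\begin{equation}
G_\Psi=\pi^\dagger(G_\phi+G_\sigma)+G_\kappa\,,\qquad G_{\tP}=G_{\tk}-BG_\sigma\,.
\label{chain}
\end{equation}
Substituting this into \eqref{bracket}, we obtain
\begin{equation}
\begin{split}
\{G,G\}&=\langle G_\phi+G_\sigma,B(G_\phi+G_\sigma)\rangle-2\langle BG_\sigma,G_\phi+G_\sigma\rangle+2\,(G_{\tk},G_\kappa)\\
&=\langle G_\phi,BG_\phi\rangle-\langle G_\sigma,BG_\sigma\rangle+2\,(G_{\tk},G_\kappa)\,.
\end{split}
\label{splitbracket}
\end{equation}
The antibracket thus splits into the same three sectors as the kinetic terms. On functions of $\Psi$ alone, the antibracket and $\Delta$ are those of subsection~\ref{s21}, acting on $\phi$ at fixed $\kappa$.

Each kinetic term in \eqref{split} has a vanishing antibracket with itself, because $Q_B^2=\cQ^2=(c_0^+)^2=0$. Each is annihilated by $\Delta$, because the result would be a constant of spacetime ghost number one. Their antibracket with $W$ is
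\begin{equation}
\langle Q_B\phi,W_{\Psi_0}\rangle+(\cQ\kappa,W_\Psi)=(\cQ\Psi,W_\Psi)\,.
\end{equation}
The master equation is therefore \eqref{QMEW}. For $W=W_Z(\pi\Psi)=W_Z(\phi)$ it reduces to \eqref{QMEZ}. This completes the proof.

Let us record the classical content of the theory. At $\hbar=0$ we define string products of towers by $W_{\Psi_0}=\sum_{n\ge2}\frac{g^{n-1}}{n!}[\Psi^n]$. By \eqref{chain}, the combination $S_{\tP}+BS_{\Psi_0}$ of the equations of motion involves only $\Psi$:
\begin{equation}
Q_B\Psi_0+\sum_{n\ge2}\frac{g^{n-1}}{n!}B[\Psi^n]=0\,,\qquad Q_B\Psi_j+B\Psi_{j-1}=0\quad(j\ge1)\,.
\label{eom}
\end{equation}
The same combination is the BV transformation of $\Psi$. Linearizing it in the ghosts gives the gauge transformation
\begin{equation}
\delta\Psi_0=Q_B\Lambda_0+\sum_{n\ge1}\frac{g^n}{n!}B[\Psi^n,\Lambda]\,,\qquad\delta\Psi_j=Q_B\Lambda_j+B\Lambda_{j-1}\quad(j\ge1)\,,
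\label{gauge}
\end{equation}
with unconstrained parameters $\Lambda_j$ of ghost number $1-2j$.

The Siegel gauge $b_0^+\Psi_j=b_0^+\tP_j=0$ is preserved by the change of variables \eqref{variables}. In this gauge the kinetic terms are invertible for $L_0^+\neq0$, since $\{\cQ,b_0^+\}=L_0^+$ and $\{c_0^+,b_0^+\}=1$. The field $\kappa$ is contracted only with $\tk$. The only propagator between two vertices is therefore the usual one, proportional to $b_0^+B/L_0^+$.

\subsection{Equivalence of the two theories}\label{s24}

Let $W$ be any solution of \eqref{QMEW} which is of order $g$. Setting $\kappa=0$ shows that its restriction $W(\phi)$ to $\cH_0$ solves \eqref{QMEZ}. We now show that \emph{$S$ is related by a canonical transformation to}
\begin{equation}
S_0=\frac12\dl\phi,Q_B\phi\dr+W(\phi)+(\tk,\cQ\kappa)-\frac12\dl\sigma,c_0^+\sigma\dr\,,
\label{S0}
\end{equation}
\emph{and that the last two terms carry no degrees of freedom.} For $W=W_Z(\pi\Psi)$ we already have $S=S_0$, so in that case no expansion in $g$ is involved.

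For general $W$, let $\delta_\cQ$ and $\delta_h$ be the odd derivations of functions of $\Psi$ defined by $\delta_\cQ\Psi=\cQ\Psi$ and $\delta_h\Psi=h\Psi$. Equation \eqref{QMEW} says that $\delta_\cQ+\hbar\Delta$ annihilates $e^{W/\hbar}$. By \eqref{retract}, $\delta_h$ involves only $\kappa$, whereas $\Delta$ acts here only on $\phi$. Hence
\begin{equation}
(\delta_\cQ+\hbar\Delta)\,\delta_h+\delta_h\,(\delta_\cQ+\hbar\Delta)=-N_\kappa\,,
\label{N}
\end{equation}
where $N_\kappa$ counts the powers of $\kappa$. The minus sign arises from $\delta_\cQ(h\Psi)=-h\cQ\Psi$.

The operator $N_\kappa$ commutes with $\delta_\cQ+\hbar\Delta$, so $W_s=W(\phi+s\kappa)$ solves \eqref{QMEW} for every $s$. Let $S_s$ be the corresponding action. Applying \eqref{N} to $e^{W_s/\hbar}$ and using $N_\kappa W_s=s\,\partial_sW_s$, we find
\begin{equation}
\partial_sS_s=-\{S_s,G_s\}-\hbar\Delta G_s\,,\qquad G_s=\frac1s\,\delta_hW_s=\bigl(h\kappa,W_\Psi(\phi+s\kappa)\bigr)\,.
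\end{equation}
This is an infinitesimal canonical transformation, with the last term accounting for the Jacobian. The generator is regular at $s=0$ and is of order $g$. The flow from $s=1$ to $s=0$ can therefore be integrated to all orders in $g$ and $\hbar$, and it takes $S$ to $S_0$.

The kinetic operators of the last two terms in \eqref{S0} have no cohomology at any ghost number, because
\begin{equation}
\{\cQ,h\}=1\quad\text{on }\mathcal K\,,\qquad\{c_0^+,b_0^+\}=1\quad\text{on }\cH_0\,,
\end{equation}
and the transpose of the first relation applies to $\tk$. Every solution for $\kappa$, $\tk$ and $\sigma$ is thus pure gauge. Neither $h$ nor $b_0^+$ involves $1/L_0^+$, so the conclusion holds at every momentum, including zero. Classical solutions of $S_0$ modulo gauge transformations are in one-to-one correspondence with those of the level-matched theory.

The additional fields can also be integrated out directly in \eqref{split}. We have $\mathcal K=h\mathcal K\oplus\cQ\mathcal K$, and $\cQ$ maps the first summand onto the second with inverse $h$. Choose the gauge in which $b_0^+\sigma=0$, $\kappa\in h\mathcal K$, and $\tk$ is orthogonal to $h\mathcal K$. The integral over $\sigma$ is a constant, and the integral over $\tk$ sets $\kappa=0$. Up to a field-independent term, what remains is exactly $\frac12\dl\phi,Q_B\phi\dr+W(\phi)$.

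\subsection{Interactions without projectors}\label{s25}

The solution $W_Z(\pi\Psi)$ is explicit, but it still contains $P$ on each leg. We now obtain a solution of \eqref{QMEW} of the form
\begin{equation}
W=\sum_{p,n}\frac{\hbar^pg^{2p-2+n}}{n!}\sum_{\vec\jmath}\,(-2\pi i)^{-(3p-3+n-|\vec\jmath\,|)}
\int_{\cV^{\vec\jmath}_{p,n}}\Omega(\Psi_{j_1},\dots,\Psi_{j_n})\,.
\label{Wgeo}
\end{equation}
Here $\vec\jmath=(j_1,\dots,j_n)$ and $|\vec\jmath\,|=\sum_ij_i$. The vertex $\cV^{\vec\jmath}_{p,n}$ is a real singular chain of dimension $6p-6+2n-2|\vec\jmath\,|$ in $\cP_{p,n}$, so its local coordinates have definite phases. The collection of chains is invariant under simultaneous permutations of the punctures and the labels.

Let $R_i$ be the operation that sweeps a chain by a full rotation of the $i$th local coordinate. The standard properties of $\Omega$ on $\cP_{p,n}$~\cite{Z,Getzler} require no constraint on the states. They turn the boundary operator $\partial$ into $Q_B$ acting on the entries, $R_i$ into $B$ acting on the $i$th entry, and sewing with a twist into the contraction of two entries with $B$. Each circle also produces a factor $\pm2\pi i$, which is matched by the normalization in \eqref{Wgeo}. We orient the circles so that all three operations appear with the same sign.

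In \eqref{QMEW} the contractions act only on $\Psi_0$, and $\cQ$ replaces $\Psi_{j+1}$ by $Q_B\Psi_{j+1}+B\Psi_j$. Collecting the coefficient of $\Psi_{j_1}\cdots\Psi_{j_n}$, we see that \eqref{Wgeo} solves \eqref{QMEW} if $\cV=\sum\hbar^p\cV_{p,n}$ obeys
\begin{equation}
\partial_{\rm eq}\cV+\frac12\{\cV,\cV\}+\hbar\Delta\cV=0\,,\qquad
(\partial_{\rm eq}\cV)^{\vec\jmath}=\partial\cV^{\vec\jmath}+\sum_{i=1}^nR_i\cV^{\vec\jmath+\vec e_i}\,.
\label{geo}
\end{equation}
Here $\vec e_i$ is the $i$th unit vector. The operations $\{\ ,\ \}$ and $\Delta$ sew with a twist two punctures of label $0$, lying on different surfaces and on the same surface, respectively.

Equation \eqref{geo} is Costello's form of the geometric master equation, and it has a solution for which $\cV_{0,3}$ is any symmetrized point of $\cP_{0,3}$~\cite[Theorem 1]{Costello}. We recall the argument, which uses two facts.
\begin{itemize}
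\item Permutation-invariant collections of normalized chains form a shifted differential graded Lie algebra with the differential $\partial_{\rm eq}+\hbar\Delta$ and the bracket $\{\ ,\ \}$~\cite[section 2]{CCT}.
\item Assign to a chain with label $\vec\jmath$ its dimension plus $2|\vec\jmath\,|$ as its degree. The homology of $\partial_{\rm eq}$ is then the $U(1)^n$-equivariant homology of $\cP_{p,n}$, which is the real homology of the moduli space $\mathcal M_{p,n}$. Its permutation-invariant part vanishes in degree $6p-7+2n$; see~\cite{Costello} and~\cite[section 2]{CZ}.
\end{itemize}
We proceed by induction on $3p-3+n$. The sewing terms in the $(p,n)$ component of \eqref{geo} involve only vertices already constructed. By the first fact their sum is closed under $\partial_{\rm eq}$. It has degree $6p-7+2n$, so by the second fact it is exact, and this provides $\cV_{p,n}$.

When $\Psi=\phi\in\cH_0$, only $\vec\jmath=0$ contributes to \eqref{Wgeo}. The forms then descend to $\widehat\cP_{p,n}$, and the terms with $R_i$ in \eqref{geo} integrate to zero. Thus $W(\phi)$ is Zwiebach's interaction for the string vertices obtained by projecting $\cV^{\vec0}_{p,n}$. Different choices of string vertices are related by canonical transformations~\cite{CZ}, so subsection~\ref{s24} establishes (iii) for \eqref{Wgeo} as well.

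Let us see how the obstruction of subsection~\ref{s22} is avoided. At genus zero,
\begin{equation}
\begin{split}
W={}&\frac{g}{3!}\langle\Psi_0,m(\Psi_0,\Psi_0)\rangle
-\frac{g^2}{4!}\,\frac{1}{2\pi i}\int_{\cV_{0,4}^{(0,0,0,0)}}\Omega(\Psi_0,\Psi_0,\Psi_0,\Psi_0)\\
&+\frac{g^2}{3!}\int_{\cV_{0,4}^{(1,0,0,0)}}\Omega(\Psi_1,\Psi_0,\Psi_0,\Psi_0)+O(g^3)\,.
\end{split}
\label{low}
\end{equation}
The cubic term is an ordinary three-point function. The chain in the last term has dimension zero. Integrating the closed form $d\log\xi$ of \eqref{xi} over the $(0,4)$ component of \eqref{geo} shows that its total weight is $\pm1$. For $\Lambda_0=\chi$ we have $\delta\Psi_1=|0\rangle$, so the last term varies into the three-tachyon coupling. This is the contribution that cancels \eqref{anomaly}.

\subsection{Heterotic and type II strings}\label{s26}

Sen's quantum master action for the heterotic and type~II strings is~\cite{Sen}
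\begin{equation}
S_{\rm Sen}=-\frac12\dl\widetilde\phi,Q_B\mathcal G\widetilde\phi\dr+\dl\widetilde\phi,Q_B\phi\dr+W_{\rm Sen}(\phi)\,.
\end{equation}
Both fields obey \eqref{LM}. The pictures are $-1$ and $-1/2$ for $\phi$, and $-1$ and $-3/2$ for $\widetilde\phi$. The operator $\mathcal G$ contains the zero mode of the picture-changing operator for each Ramond sector, and it commutes with $Q_B$ and $B$.

Take unconstrained towers $\Psi$ and $\tP$ in the pictures of $\phi$ and $\widetilde\phi$. The operator $F=\{Q_B,c_0^-\}$ now contains superghosts, but it still commutes with $Q_B$, $B$ and $c_0^-$ by the Jacobi identity. In the pictures $-1$ and $-1/2$ the ghost number is bounded below at each level. The sums defining $\pi$ and $h$ are therefore finite, and \eqref{retract} holds. With $\phi=\pi\Psi$ and $\widetilde\phi=-B\tP_0$, the computation that led to \eqref{split} gives
\begin{equation}
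\frac12\langle\tP_0,Q_B\mathcal GB\tP_0\rangle+(\tP,\cQ\Psi)+W_{\rm Sen}(\pi\Psi)=S_{\rm Sen}(\phi,\widetilde\phi)+(\tk,\cQ\kappa)\,.
\end{equation}
We use Sen's antibracket for $(\phi,\widetilde\phi)$ and the last term of \eqref{splitbracket} for $(\kappa,\tk)$. The left-hand side then solves the quantum master equation and is equivalent to $S_{\rm Sen}$. Its fields obey neither the level-matching condition nor a constraint in the Ramond sector. The free fields already present in~\cite{Sen} remain, and no new ones appear.

\section{Expansion in component fields}\label{s3}

We now return to the classical bosonic theory in flat spacetime and illustrate the general results at the levels examined in~\cite{OS}. A state has level $(\ell,\widetilde\ell\,)$ if $L_0=\ell-1+\alpha'k^2/4$ and $\widetilde L_0=\widetilde\ell-1+\alpha'k^2/4$. We abbreviate $\int d^{26}k/(2\pi)^{26}$ to $\int_k$.

\subsection{The tachyon}

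At level $(0,0)$ the ghost number lies between $2$ and $4$, so only $j=0$ contributes:
\begin{equation}
\Psi_0=\int_kT(k)\,t_k\,,\qquad\tP_0=\int_k\bigl[\widetilde T(k)\,c_0^-+\widetilde S(k)\,c_0^+\bigr]t_k\,.
\end{equation}
Then $\sigma=\int_k\Sigma(k)\,t_k$ with $\Sigma=T+\widetilde T$. Up to the overall normalization of the BPZ inner product, the kinetic terms are
\begin{equation}
\int_k\Bigl[\,\frac12\,T(-k)\Bigl(\frac{\alpha'k^2}{4}-1\Bigr)T(k)-\frac14\,\Sigma(-k)\Sigma(k)\Bigr]\,.
\end{equation}
With the kinetic terms \eqref{OSkin}, the field $\Sigma$ would be a second tachyon with the opposite sign of the action. Here its equation of motion is the algebraic relation $\widetilde T=-T$.

The field $\widetilde S$ is removed by the gauge symmetry
\begin{equation}
\delta\tP_0=-B\widetilde\Lambda_1\,,\qquad\delta\tP_1=Q_B\widetilde\Lambda_1\,,
\label{tildegauge}
\end{equation}
where $\widetilde\Lambda_1$ has ghost number $4$. This transformation leaves both $B\tP_0$ and $(\tP,\cQ\Psi)$ unchanged. We are left with one tachyon.

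\subsection{Fields that are not level matched}

At level $(0,1)$ there are no states of ghost number below $1$, so $\Psi=\Psi_0$ with
\begin{equation}
\Psi_0=\int_k\bigl[K(k)\,c_0c_1+L(k)\,c_1\widetilde c_0+U_\mu(k)\,\widetilde\alpha^\mu_{-1}c_1\widetilde c_1\bigr]|0;k\rangle\,.
\end{equation}
Since $B$ vanishes at this level, \eqref{eom} reduces to $Q_B\Psi_0=0$ even in the interacting theory. Any solution equals $Q_Bh\Psi_0$ and is therefore pure gauge, with
\begin{equation}
h\Psi_0=-\int_k\bigl[K(k)+L(k)\bigr]c_1|0;k\rangle\,.
\end{equation}

These fields nevertheless appear in the interactions \eqref{low}. For example, choose the phases of the cubic vertex so that it is invariant under cyclic permutations. At zero momentum the operators $c\widetilde c$ and $c\widetilde c\,\bar\partial X^\mu$ are primary, and the correlator of one $c\widetilde c$ with $c\widetilde c\,\bar\partial X^\mu$ and $c\widetilde c\,\bar\partial X^\nu$ is a nonzero multiple of $\eta^{\mu\nu}$. The three positions of the tachyon contribute equally, so the action contains a coupling $T\,U_\mu U^\mu$ with a nonzero coefficient.

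\subsection{The massless level}

Level $(1,1)$ is the first at which $\Psi_1$ appears, and it contributes a single scalar field:
\begin{equation}
\begin{split}
\Psi_1&=\int_k\Theta(k)\,|0;k\rangle\,,\\
\Psi_0&=P\Psi_0+c_0^-\int_k\bigl[\beta(k)\,c_0^++A_\mu(k)\,\alpha^\mu_{-1}c_1+\bar A_\mu(k)\,\widetilde\alpha^\mu_{-1}\widetilde c_1\bigr]|0;k\rangle\,.
\end{split}
\end{equation}
The part $P\Psi_0$ contains the usual massless fields. Among them is the ghost dilaton $\mathcal D(k)$, the coefficient of $F|0;k\rangle$. Since
\begin{equation}
Q_B|0;k\rangle=\Bigl[\frac{\alpha'k^2}{2}\,c_0^++\sqrt{\frac{\alpha'}{2}}\,k_\mu\bigl(\alpha^\mu_{-1}c_1+\widetilde\alpha^\mu_{-1}\widetilde c_1\bigr)\Bigr]|0;k\rangle\,,
\end{equation}
the exact equation $Q_B\Psi_1+B\Psi_0=0$ gives
\begin{equation}
\beta=-\frac{\alpha'k^2}{2}\,\Theta\,,\qquad A_\mu=\bar A_\mu=-\sqrt{\frac{\alpha'}{2}}\,k_\mu\Theta\,.
\label{exact}
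\end{equation}

For $\Lambda_0=\int_k\lambda(k)\,c_0^-|0;k\rangle$, the transformation \eqref{gauge} gives
\begin{equation}
\delta\Theta=\lambda\,,\qquad\delta\mathcal D=\lambda+O(g)\,.
\end{equation}
Setting $\Theta=0$ fixes this symmetry completely, and \eqref{exact} then removes all the components that violate \eqref{LM}. The ghost dilaton in $\pi\Psi=P\Psi_0-F\Psi_1$ is $\mathcal D-\Theta$. Its constant mode cannot be gauged away, as the dilaton theorem requires.

The kinetic terms \eqref{OSkin} only force the vector field to be flat, and it was suggested in~\cite{OS} that its holonomies on a torus could give new backgrounds. In the present theory \eqref{exact} makes it the gradient of a scalar field, so these solutions are absent. The extra massless strings of~\cite{OS} are absent as well. Those in $B\tP_0$ belong to the non-propagating field $\sigma$, and those annihilated by $B$ are removed by \eqref{tildegauge}.

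\section{Conclusions and discussion}\label{s4}

We have formulated closed bosonic string field theory in terms of unconstrained string fields. The action \eqref{action} solves the quantum master equation to all genera, admits vertices without projectors, and is equivalent to Zwiebach's theory with no additional degrees of freedom. The same tower removes the level-matching condition from the heterotic and type~II theories.

We have also shown that the smaller field content of~\cite{OS} is insufficient under the assumptions of subsection~\ref{s22}. The analogy between $B$ and the picture-changing operator works for the free theory, but it misses the winding of the phase of a local coordinate around the boundary of the quartic vertex. The field $\Psi_1$ couples to this winding.

Several questions remain open. We have shown that one interacting field is not enough, but not that the entire tower is necessary. The chains in \eqref{Wgeo} come from an existence proof, and an explicit construction, perhaps from hyperbolic geometry, would be useful. For these vertices the equivalence is a statement about formal power series in $g$ and $\hbar$. The infrared problems of the bosonic string are the same as in the level-matched theory. Finally, for the superstring we used only the interactions built from $\pi\Psi$, and it would be interesting to see whether the free fields of the Ramond sector can be made auxiliary in the same way as $\sigma$.

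\end{document}
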